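\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\allowdisplaybreaks[1]

\begin{document}

\title{Uniform cones and singular points of H\"older doubling measures in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
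\maketitle

\begin{abstract}
We ask which cones can model the singularities of a measure that doubles like $m$-dimensional Lebesgue measure. Kowalski and Preiss found all of them in codimension 1. We show that, in every dimension and codimension, the conical $m$-uniform measures on $\RR^n$ are in one-to-one correspondence with the real solutions of a finite system of quadratic equations. Hence their supports are algebraic of degree bounded in terms of $n$, they form a compact finite-dimensional family, and they have only finitely many topological types. We deduce that the support of a H\"older asymptotically optimally doubling measure is close to one of these cones at every point, at all but $O((\log N)^{K(n)})$ of the first $N$ dyadic scales.
\end{abstract}

\vspace{10pt}

\noindent AMS-Subject Classification: 28A75, 28A33, 14P10

\section{Introduction}

This paper concerns the singularities that can occur in the support of a measure whose doubling ratio tends to the Euclidean one. Flat points are well understood. By \cite{DKT} in codimension 1 and \cite{PTT} in general, a H\"older rate of convergence makes the support a $C^{1,\beta}$ manifold near such a point. Lewis \cite{Lew} treated the nonflat points of three-dimensional measures on $\RR^4$. His argument starts from a complete list of the possible blow-ups, and in higher codimension there is in general no such list. Our aim is to describe the singular models in all dimensions and codimensions at once.

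The blow-ups in question are $m$-uniform measures \cite{KT}: they give mass $\omega_mr^m$ to each ball of radius $r$ centered on the support. Preiss \cite{Pre} proved that these measures are flat when $m\le2$, and that their own blow-ups and blow-downs are cones. Kowalski and Preiss \cite{KoP} classified them in codimension 1, and the general classification has been open since then (see \cite{DeL}). Kirchheim and Preiss \cite{KiP} showed that the support is always real analytic. Nimer bounded the dimension of the singular set by $m-3$ \cite{Ni1}, constructed $3$-uniform cones of every codimension, and classified those in $\RR^5$ \cite{Ni2}. To our knowledge, when $m\ge4$ and $n-m\ge2$ no earlier result bounds the degree of a uniform cone, or excludes an infinite-dimensional family of them, or infinitely many topological types in a fixed $\RR^n$. Our main result settles these three questions. It identifies the space of uniform cones with a real algebraic set.

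The method continues the study of Gaussian moments begun in \cite{Pre}. In particular, the idea of recovering moments by an orthogonal projection determined by the polynomials vanishing on the support goes back to the proof of \cite[Theorem 3.6]{Pre}. We add two ingredients. The first is that the equations satisfied by the moments of a cone already force the existence of a positive measure, so that none of the usual inequalities of the moment problem are needed. The second is that the norm of each moment is known in advance. Together with a uniform form of the Noetherian property, this reduces the equations to finitely many.

We now fix the terminology. Throughout, $1\le m<n$ are integers, $B(x,r)$ is a closed ball in $\RR^n$, and $\omega_m$ is the volume of the unit ball of $\RR^m$. For a measure $\mu$ we write $\Sigma_\mu=\supp\mu$ and $\mu_{x,r}(A)=r^{-m}\mu(x+rA)$.

\begin{definition}\label{def:measures}
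Let $\mu$ be a nonzero Radon measure on $\RR^n$.
\begin{enumerate}[(1)]
\item $\mu$ is \emph{$m$-uniform} if $\mu(B(x,r))=\omega_mr^m$ for all $x\in\Sigma_\mu$ and $r>0$.
\item $\mu$ is a \emph{uniform cone} if it is $m$-uniform and $\mu_{0,r}=\mu$ for all $r>0$. We write $\cC=\cC(m,n)$ for the set of uniform cones, with the topology of weak convergence.
\item For $\alpha>0$, $\mu$ is \emph{$(\alpha,m)$-H\"older asymptotically optimally doubling} if for each compact $F\subseteq\Sigma_\mu$ there is a constant $C_F$ such that
$$\left|\frac{\mu(B(x,\tau r))}{\mu(B(x,r))}-\tau^m\right|\le C_Fr^\alpha\quad\mbox{for }x\in F,\ 0<r\le1,\ \tau\in[1/2,1].$$
\end{enumerate}
\end{definition}

\begin{definition}\label{def:theta}
For a closed set $\Sigma$, a point $x\in\Sigma$ and $r>0$, let
$$\theta_\Sigma(x,r)=\inf_{\lambda\in\cC}\ \frac1r\max\Big(\sup_{y\in\Sigma\cap B(x,r)}\dist(y,x+\Sigma_\lambda),\ \sup_{z\in(x+\Sigma_\lambda)\cap B(x,r)}\dist(z,\Sigma)\Big).$$
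\end{definition}

Thus $\theta_\Sigma(x,r)\in[0,1]$ measures how far $\Sigma$ is, in $B(x,r)$, from a uniform cone with vertex $x$. Planes count as uniform cones. In estimating $\theta_\Sigma$ one may replace $\mu$ by Hausdorff measure, by the following result.

\begin{lemma}[{\cite{DKT}, \cite[Proposition 2.1]{PTT}}]\label{lem:PTT}
Let $\mu$ be $(\alpha,m)$-H\"older asymptotically optimally doubling, and let $\mu_0$ be the restriction of $\cH^m$ to $\Sigma_\mu$. Then $\mu=f\mu_0$ with $f$ positive and continuous, and for each compact $F\subseteq\Sigma_\mu$ there is a constant $C_F$ such that
$$\left|\frac{\mu_0(B(x,r))}{\omega_mr^m}-1\right|\le C_Fr^{\frac\alpha{1+\alpha}}\quad\mbox{for }x\in F,\ 0<r\le1.$$
\end{lemma}

In codimension 1 the models are known, and in $\RR^4$ so is the behavior of a H\"older doubling measure at a singular point.

\begin{theorem}[\cite{KoP}]\label{thm:KoP}
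Up to an isometry, an $(n-1)$-uniform measure on $\RR^n$ is surface measure on a hyperplane or on the cone $\{x_4^2=x_1^2+x_2^2+x_3^2\}$.
\end{theorem}

\begin{theorem}[\cite{Lew}]\label{thm:Lew}
Let $\mu$ be $(\alpha,3)$-H\"older asymptotically optimally doubling on $\RR^4$, and let $x$ be a nonflat point of $\Sigma=\Sigma_\mu$. There is $\beta=\beta(\alpha)>0$ such that $\theta_\Sigma(x,r)=O(r^\beta)$, and near $x$ the set $\Sigma$ is the image of the cone of Theorem \ref{thm:KoP} under a $C^{1,\beta}$ diffeomorphism.
\end{theorem}

Our description of $\cC$ is in terms of moments. Let $\cP_k$ be the space of real homogeneous polynomials of degree $k$ on $\RR^n$, and let $e_k\in\cP_k$ be the part of degree $k$ of $e^{|x|^2/2}$. So $e_{2l}=|x|^{2l}/(2^ll!)$, and $e_k=0$ for odd $k$. For a measure $\mu$ of polynomial growth, define
\begin{equation}\label{eq:Zdef}
d\gamma_\mu(y)=(2\pi)^{-m/2}e^{-|y|^2/2}\,d\mu(y),\qquad Z_k[\mu](x)=\frac1{k!}\int(x\cdot y)^k\,d\gamma_\mu(y).
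\end{equation}
For a polynomial $p$, we write $p(\partial)$ for the differential operator obtained by replacing $x_i$ with $\partial/\partial x_i$.

\begin{definition}\label{def:V}
For $K\in\NN\cup\{\infty\}$, let $\cV_K$ be the set of sequences $(Z_k)_{k\le K}$, with $Z_k\in\cP_k$ and $Z_0=1$, that solve the \emph{moment equations}
\begin{align}
\Delta Z_{k+2}&=(m+k)Z_k&&\mbox{for }0\le k\le K-2,\label{M1}\\
(Z_j-e_j)(\partial)\,Z_k&=0&&\mbox{for }1\le j\le k\le K.\label{M2}
\end{align}
\end{definition}

For finite $K$ these are finitely many linear and quadratic equations, with rational coefficients, in the coefficients of $Z_1,\dots,Z_K$. Theorem \ref{thm:main} is the main result of the paper.

\begin{theorem}\label{thm:main}
For each $n$ there is an integer $K=K(n)$ with the following property. For every $m<n$, the map $\lambda\mapsto(Z_k[\lambda])_{k\le K}$ is a homeomorphism from the space $\cC(m,n)$ of uniform cones onto the real algebraic set $\cV_K$. Moreover, for each $\lambda\in\cC(m,n)$,
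\begin{equation}\label{eq:support}
\Sigma_\lambda=\{x\in\RR^n: Z_k[\lambda](x)=e_k(x)\mbox{ for }1\le k\le K\}.
\end{equation}
\end{theorem}

That each individual $\Sigma_\lambda$ is algebraic was shown in \cite{Ni1}. The new points are that a single $K$ serves for all cones, that $K$ moments determine the cone, and that \emph{every} real solution of the finite system comes from a uniform measure.

\begin{corollary}\label{cor:finite}
Let $K=K(n)$.
\begin{enumerate}[(1)]
\item $\cC(m,n)$ is compact and finite-dimensional, and has finitely many connected components.
\item There are finitely many uniform cones $\lambda_1,\dots,\lambda_N$ such that the support of any uniform cone in $\RR^n$ is the image of some $\Sigma_{\lambda_i}$ under a homeomorphism of $\RR^n$ fixing $0$.
\item Let $\mu$ be any $m$-uniform measure and let $\lambda\in\cC$. If for each $x\in\Sigma_\mu$
$$r^{-m}\int e^{-|x-y|^2/2r^2}\,d(\mu-\lambda)(y)=o(r^{-K})\quad\mbox{as }r\to\infty,$$
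then $\mu=\lambda$.
\end{enumerate}
\end{corollary}

Because $\cC$ is algebraic, an approximate solution of the moment equations is close to an exact one, with a uniform H\"older exponent. This lets us study nonflat points without knowing the cones individually.

\begin{theorem}\label{thm:holder}
For all $\alpha>0$ there is $C_0=C_0(\alpha,m,n)$ with the following property. Let $\mu$ be $(\alpha,m)$-H\"older asymptotically optimally doubling on $\RR^n$, let $\Sigma=\Sigma_\mu$, and let $F\subseteq\Sigma$ be compact. Then there is $j_0$ such that for every $x\in F$ and all $1\le s\le N$,
\begin{equation}\label{eq:count}
\#\{0\le j\le N:\theta_\Sigma(x,2^{-j})>2^{-s}\}\le j_0+C_0\,s\,\big(1+\log(N/s)\big)^{K(n)}.
\end{equation}
Further, at every $x\in\Sigma$ some tangent measure of $\mu$ is a uniform cone.
\end{theorem}

Summing \eqref{eq:count} over $s$ gives $\sum_{j\le N}\theta_\Sigma(x,2^{-j})\le C(\log N)^{K(n)}$ for $N\ge2$. Taking $s$ proportional to $N$ gives, for each $\kappa>0$, an exponent $\beta=\beta(\kappa,\alpha,n)>0$ such that the estimate $\theta_\Sigma(x,r)\le r^\beta$ holds on a set of dyadic scales of lower density at least $1-\kappa$.

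We should say what is not proved. We do not list the points of $\cV_K$, and the argument gives no explicit value of $K(n)$. We do not decide whether every uniform measure is a translate of a cone. Finally, Theorem \ref{thm:holder} holds in all dimensions and codimensions, but its conclusion is weaker than that of Theorem \ref{thm:Lew}: it gives neither uniqueness of the tangent cone nor a parametrization.

The paper is organized as follows. Section 2 collects the properties of Gaussian moments that we need, and shows that a uniform cone solves the moment equations. In Section 3 we prove that every solution of the infinite system comes from a uniform cone (Theorem \ref{thm:positivity}). In Section 4 we reduce the system to a finite one, and prove Theorem \ref{thm:main} and Corollary \ref{cor:finite}. Section 5 treats H\"older doubling measures. Two elementary lemmas are proved in the appendix.

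\section{The Gaussian Moments of Uniform Measures}

In Section 2.1 we recall some standard facts about uniform measures, with short proofs (compare \cite{Pre}, \cite{KiP}, \cite{DeL}). In Section 2.2 we derive the moment equations. All measures below have polynomial growth, so all Gaussian integrals converge.

\subsection{The Gaussian Density}

Define
\begin{equation}\label{eq:Theta}
\Theta_\mu(x,r)=(2\pi r^2)^{-\frac m2}\int e^{-\frac{|x-y|^2}{2r^2}}d\mu(y)=(2\pi)^{-\frac m2}\int_0^\infty\rho\, e^{-\frac{\rho^2}2}\,\frac{\mu(B(x,r\rho))}{r^m}\,d\rho.
\end{equation}

\begin{lemma}\label{lem:Theta}
A nonzero measure $\mu$ is $m$-uniform if and only if $\Theta_\mu(x,r)=1$ for all $x\in\Sigma_\mu$ and $r>0$. For any $\mu$, if $\Theta_\mu(x,r)=1$ for all $r>0$, then $x\in\Sigma_\mu$.
\end{lemma}

\begin{proof}
By \eqref{eq:Theta}, knowing $\Theta_\mu(x,\cdot)$ is the same as knowing the Laplace transform of the right-continuous function $u\mapsto\mu(B(x,\sqrt u))$. The function $\omega_mu^{m/2}$ corresponds to $\Theta_\mu(x,\cdot)\equiv1$. Both claims follow from the injectivity of the Laplace transform.
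\end{proof}

\begin{lemma}\label{lem:compact}
Let $\mu_i$ be measures whose supports meet $B(0,1)$, with $\mu_i(B(0,r))\le Ar^{m+1}$ for $r\ge1$. Suppose that for each $R$ and $r$, $\mu_i(B(x,r))\to\omega_mr^m$ uniformly for $x\in\Sigma_{\mu_i}\cap B(0,R)$. Then a subsequence converges weakly to an $m$-uniform measure $\mu$. Along it, $Z_k[\mu_i]\to Z_k[\mu]$ for each $k$, and $\dist(\cdot,\Sigma_{\mu_i})\to\dist(\cdot,\Sigma_\mu)$ locally uniformly.
\end{lemma}

\begin{proof}
Pass to a weak limit $\mu$. The growth bound controls the tails of Gaussian integrals. So the moments converge, and $\Theta_{\mu_i}(x_i,r)\to\Theta_\mu(x,r)$ whenever $x_i\to x$. If also $x_i\in\Sigma_{\mu_i}$, then \eqref{eq:Theta} gives $\Theta_\mu(x,\cdot)\equiv1$, and so $x\in\Sigma_\mu$. In particular $\mu\neq0$. Conversely, each point of the support of a weak limit is a limit of points $x_i\in\Sigma_{\mu_i}$. Hence the supports converge, and $\mu$ is $m$-uniform by Lemma \ref{lem:Theta}.
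\end{proof}

In particular $\cC$ is compact.

\begin{lemma}\label{lem:nested}
Let $\mu,\nu$ be $m$-uniform, and let $U$ be an open ball centered on $\Sigma_\nu$. If $\Sigma_\nu\cap U\subseteq\Sigma_\mu$, then $\nu=\mu$ on $U$.
\end{lemma}

\begin{proof}
Every ball centered on $\Sigma_\nu\cap U$ has the same mass for both measures. By differentiation \cite[Lemma 2.13]{Mat}, $\nu\le\mu$ on $U$. Since $\nu(U)=\mu(U)$, equality holds.
\end{proof}

\subsection{The Moment Equations}

We give $\cP_k$ the Fischer inner product $\ip pq=p(\partial)q$, with norm $\|\cdot\|$. The monomials are orthogonal for it, with positive norms. The adjoint of multiplication by a homogeneous polynomial $g$ is $g(\partial)$, and the inner product of $p\in\cP_k$ with the polynomial $x\mapsto(x\cdot y)^k/k!$ is $p(y)$. Hence
\begin{equation}\label{eq:pairing}
\ip{Z_k[\mu]}p=\int p\,d\gamma_\mu\quad\mbox{for }p\in\cP_k.
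\end{equation}
Summing \eqref{eq:Zdef} over $k$ gives
\begin{equation}\label{eq:generating}
\sum_{k\ge0}Z_k[\mu](x)=\int e^{x\cdot y}\,d\gamma_\mu(y)=e^{|x|^2/2}\,\Theta_\mu(x,1).
\end{equation}
In particular, the moments determine $\mu$. Next, differentiate $r^{-m-k}\int p(y)e^{-|y|^2/2r^2}d\mu(y)$ in $r$, and use \eqref{eq:pairing} for $p$ and for $|y|^2p$. The result is
\begin{equation}\label{eq:derivative}
r\frac d{dr}Z_k[\mu_{0,r}]=\Delta Z_{k+2}[\mu_{0,r}]-(m+k)Z_k[\mu_{0,r}].
\end{equation}

\begin{lemma}\label{lem:necessary}
If $\lambda\in\cC$, then $(Z_k[\lambda])\in\cV_\infty$ and
$$\Sigma_\lambda=\{x:Z_k[\lambda](x)=e_k(x)\mbox{ for all }k\}.$$
\end{lemma}

\begin{proof}
Write $Z_k=Z_k[\lambda]$. Since $\Theta_\lambda(x,r)=\Theta_\lambda(x/r,1)$, formula \eqref{eq:generating} gives
\begin{equation}\label{eq:conical}
\Theta_\lambda(x,r)-1=e^{-|x|^2/2r^2}\sum_{k\ge0}r^{-k}\big(Z_k(x)-e_k(x)\big).
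\end{equation}
The description of $\Sigma_\lambda$ follows from Lemma \ref{lem:Theta}, and $Z_0=1$ because $0\in\Sigma_\lambda$. Equation \eqref{M1} follows from \eqref{eq:derivative}. For $p\in\cP_{k-j}$ we have $\ip{(Z_j-e_j)(\partial)Z_k}p=\int(Z_j-e_j)p\,d\gamma_\lambda=0$, which is \eqref{M2}.
\end{proof}

The next observation is simple, but the finiteness theorem depends on it. Put
$$c_k=(2\pi)^{-m/2}\int_{\RR^m}e_k(y)e^{-|y|^2/2}dy,$$
so that $c_{2l}=m(m+2)\cdots(m+2l-2)/(2^ll!)$, and $c_k=0$ for odd $k$.

\begin{lemma}\label{lem:norm}
If $(Z_k)\in\cV_K$, then $\|Z_k\|^2=\ip{Z_k}{e_k}=c_k$ for all $k\le K$.
\end{lemma}

\begin{proof}
The first equality is \eqref{M2} with $j=k$. The second is trivial for odd $k$. For $k=2l$ we have $\ip{Z_k}{e_k}=\Delta^lZ_{2l}/(2^ll!)$, and this equals $c_k$ by \eqref{M1}.
\end{proof}

\section{Solutions of the Moment Equations}

In this section we prove the converse of Lemma \ref{lem:necessary}. A solution of the moment equations is at first only a linear functional on polynomials. We show that it is a distribution on the sphere, and then that it is positive. Both steps use the fact that its distribution of distances is that of a great sphere.

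\begin{theorem}\label{thm:positivity}
For each $(Z_k)\in\cV_\infty$ there is a unique $\lambda\in\cC$ with $Z_k[\lambda]=Z_k$ for all $k$.
\end{theorem}

\begin{proof}
Uniqueness follows from \eqref{eq:generating}. To prove existence, let
$$a_k=(2\pi)^{-m/2}\int_{\RR^m}|y|^ke^{-|y|^2/2}dy,$$
so that $a_{k+2}=(m+k)a_k$. The \emph{cone over} a probability measure $\sigma$ on $\Ss^{n-1}$ is the measure $\lambda$ which is $m\omega_m\rho^{m-1}d\rho\,d\sigma$ in polar coordinates. It satisfies
\begin{equation}\label{eq:cone}
\ip{Z_k[\lambda]}p=a_k\int p\,d\sigma\quad\mbox{for }p\in\cP_k.
\end{equation}
Let $\sigma_0$ be normalized surface measure on $\Ss^{n-1}\cap\RR^m$, and fix a point $x_0$ of this great sphere. For a function $f$ on $[-1,1]$, put
$$[f]=\int f(x_0\cdot y)\,d\sigma_0(y).$$
The cone over $\sigma_0$ is Lebesgue measure on $\RR^m$. So Lemma \ref{lem:necessary} and \eqref{eq:cone} give $[t^k]=k!\,e_k(x_0)/a_k$.

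\medskip
\emph{Step 1: a functional on the sphere.} Define a linear functional $\sigma$ on polynomials by $\sigma(p)=\ip{Z_k}p/a_k$ for $p\in\cP_k$. Then $\sigma(1)=1$. By \eqref{M1} we have $\sigma(|y|^2p)=\sigma(p)$, so $\sigma(p)$ depends only on the restriction of $p$ to $\Ss^{n-1}$. By \eqref{M2},
\begin{equation}\label{eq:kills}
\sigma\big((Z_k-e_k)p\big)=0\quad\mbox{for every $k$ and every polynomial }p.
\end{equation}
Applying $\sigma$ to $(x\cdot y)^k$ in the variable $y$ gives $k!\,Z_k(x)/a_k$. Hence
$$(\sigma\otimes\sigma)\big(p(x)(x\cdot y)^k\big)=\frac{k!}{a_k}\,\sigma(pZ_k)=\frac{k!}{a_k}\,\sigma(pe_k)=[t^k]\,\sigma(p).$$
By linearity, for all polynomials $p$ and $f$,
\begin{equation}\label{eq:twopoint}
(\sigma\otimes\sigma)\big(p(x)f(x\cdot y)\big)=[f]\,\sigma(p).
\end{equation}

\emph{Step 2: $\sigma$ is a distribution.} Let $Y_{l,1},\dots,Y_{l,h_l}$ be a real basis of the spherical harmonics of degree $l$, orthonormal for normalized surface measure on $\Ss^{n-1}$. Recall that $h_l\le C(1+l)^{n-2}$, and that $\sum_iY_{l,i}(x)Y_{l,i}(y)=h_lP_l(x\cdot y)$ for a polynomial $P_l$ with $|P_l|\le1$ on $[-1,1]$ \cite[Chapter IV]{SW}. As in the theory of spherical designs \cite{DGS}, we apply $\sigma\otimes\sigma$ to this identity. By \eqref{eq:twopoint},
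$$\sum_i\sigma(Y_{l,i})^2=h_l[P_l]\le h_l.$$
The coefficients of $\sigma$ therefore grow at most polynomially, and $\sigma$ extends to a real distribution on $\Ss^{n-1}$. Polynomials are dense in $C^\infty(\Ss^{n-1})$ and in $C^\infty([-1,1])$, so \eqref{eq:twopoint} holds for all smooth $p$ and $f$.

\medskip
\emph{Step 3: $\sigma$ is positive.} Regard $\sigma$ as a compactly supported distribution on $\RR^n$. Its Fourier transform $\hat\sigma(\xi)=\sigma(e^{-i\xi\cdot y})$ is smooth and of polynomial growth. For $t>0$ put
$$I(t)=(\pi/t)^{n/2}\int e^{-|x_0-y|^2/4t}\,d\sigma_0(y).$$
Note that $0<I(t/4)\le2^nI(t)$. On the sphere, $|x-y|^2=2-2x\cdot y$. So \eqref{eq:twopoint} gives
\begin{equation}\label{eq:fourier}
\begin{split}
\int_{\RR^n}\hat\sigma(\eta+\xi)\,\overline{\hat\sigma(\eta)}\,e^{-t|\eta|^2}d\eta&=(\pi/t)^{n/2}(\sigma\otimes\sigma)\big(e^{-i\xi\cdot x}e^{-|x-y|^2/4t}\big)\\
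&=I(t)\,\hat\sigma(\xi).
\end{split}
\end{equation}
In particular, $w_t(\eta)=\hat\sigma(\eta)e^{-t|\eta|^2/2}$ satisfies $\int|w_t|^2=I(t)$. The function
$$\Phi_t(\xi)=\frac1{I(t)}\int_{\RR^n}w_t(\eta+\xi)\,\overline{w_t(\eta)}\,d\eta$$
is positive definite, since it is an autocorrelation. We claim that $\Phi_t\to\hat\sigma$ pointwise as $t\downarrow0$.

Fix $\xi$ and let $t\le1$. The function $e^{-t|\eta|^2/2}$ is Lipschitz with constant at most $\sqrt t$, and $|\eta+\xi|^2\le2|\eta|^2+2|\xi|^2$. Therefore
$$e^{-t|\eta|^2/2}\,\big|e^{-t|\eta|^2/2}-e^{-t|\eta+\xi|^2/2}\big|\le\sqrt t\,|\xi|\,e^{-t|\eta|^2/2}\le C_\xi\sqrt t\,e^{-t|\eta|^2/8}e^{-t|\eta+\xi|^2/8}.$$
By \eqref{eq:fourier} and the Cauchy--Schwarz inequality,
$$|\hat\sigma(\xi)-\Phi_t(\xi)|\le\frac{C_\xi\sqrt t}{I(t)}\int|w_{t/4}(\eta+\xi)|\,|w_{t/4}(\eta)|\,d\eta\le C_\xi\sqrt t\,\frac{I(t/4)}{I(t)}\le2^nC_\xi\sqrt t.$$
This proves the claim. So $\hat\sigma$ is continuous and positive definite, with $\hat\sigma(0)=1$. By Bochner's theorem, $\sigma$ is a probability measure.

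\medskip
\emph{Step 4: conclusion.} Let $\lambda$ be the cone over $\sigma$. By \eqref{eq:cone}, $Z_k[\lambda]=Z_k$ for all $k$. Taking $p=Z_k-e_k$ in \eqref{eq:kills} shows that $Z_k=e_k$ on $\supp\sigma$, and hence on $\Sigma_\lambda$. Formula \eqref{eq:conical} used only the dilation invariance of $\lambda$, so it gives $\Theta_\lambda(x,r)=1$ for $x\in\Sigma_\lambda$ and $r>0$. By Lemma \ref{lem:Theta}, $\lambda$ is $m$-uniform.
\end{proof}

\section{Reduction to Finitely Many Equations}

In this section we show that a solution of high enough order extends in exactly one way to a solution of all orders. The Hilbert basis theorem is not enough by itself, because each order brings new unknowns. In Section 4.1 we show that the unknowns can be computed from an ideal. In Section 4.2 we bound the degrees of its generators. Section 4.3 records the stability estimate used in Section 5.

\subsection{Admissible Ideals}

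By an \emph{ideal} we mean an ideal of $\RR[x_1,\dots,x_n]$ generated by homogeneous polynomials of positive degree. For an ideal $J$, let $J_k=J\cap\cP_k$, and let $V(J)\subseteq\RR^n$ be its real zero set. Let $Z^J_k$ be the orthogonal projection of $e_k$ onto the orthogonal complement of $J_k$ in $\cP_k$. It is characterized by
\begin{equation}\label{eq:projection}
Z_k^J-e_k\in J_k,\qquad Z_k^J\perp J_k.
\end{equation}

\begin{definition}
The ideal $J$ is \emph{admissible up to order $D$} if $\Delta Z^J_{k+2}=(m+k)Z^J_k$ for $0\le k\le D-2$. It is \emph{admissible} if this holds for all $k\ge0$.
\end{definition}

\begin{example}
Let $n=4$, and let $J$ be generated by $q=x_1^2+x_2^2+x_3^2-x_4^2$. Then $\ip{e_2}q=2$ and $\|q\|^2=8$, so
$$Z_2^J=e_2-\tfrac14q=\tfrac14(x_1^2+x_2^2+x_3^2)+\tfrac34x_4^2.$$
The first equation, $\Delta Z_2^J=m$, holds exactly when $m=3$. The polynomial $Z_2^J$ is the second moment of the Kowalski--Preiss cone, obtained here without integration.
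\end{example}

\begin{lemma}\label{lem:admissible}
Let $J$ be admissible.
\begin{enumerate}[(1)]
\item $(Z_k^J)\in\cV_\infty$, and the corresponding uniform cone has support $V(J)$.
\item If $K\le\infty$ and $(Z_k)\in\cV_K$ satisfies $Z_k\perp J_k$ for all $k\le K$, then $Z_k=Z_k^J$ for all $k\le K$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $Z_0^J=1$, and \eqref{M1} holds by assumption. For $p\in\cP_{k-j}$, the product $(Z_j^J-e_j)p$ lies in $J_k$ and so is orthogonal to $Z_k^J$. This is \eqref{M2}. Let $\lambda$ be the cone given by Theorem \ref{thm:positivity}. By \eqref{eq:projection} and Lemma \ref{lem:necessary}, $V(J)\subseteq\Sigma_\lambda$. If $g\in J_k$, then $\int g^2d\gamma_\lambda=\ip{Z^J_{2k}}{g^2}=0$. Hence $\Sigma_\lambda\subseteq V(J)$, and (1) is proved.

For (2), Lemma \ref{lem:norm} gives $\|Z_k\|^2=\|Z_k^J\|^2=c_k$. Since $Z_k^J-e_k\in J_k$, we also have $\ip{Z_k}{Z_k^J}=\ip{Z_k}{e_k}=c_k$. So $\|Z_k-Z_k^J\|^2=0$.
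\end{proof}

Admissibility involves no unknowns other than the generators of $J$. For this reason it can be tested in bounded degree.

\begin{lemma}\label{lem:test}
For each $D$ there is $D'=D'(D,n)>D$ with the following property. If an ideal is generated in degrees at most $D$ and is admissible up to order $D'$, then it is admissible.
\end{lemma}

\begin{proof}
There are finitely many values of $m$, so we may fix one. Let a point $a\in\RR^M$ list the coefficients of $\dim\cP_d$ elements of $\cP_d$, for each $1\le d\le D$. Let $J(a)$ be the ideal they generate. Every ideal generated in degrees at most $D$ has this form. We show that for each real algebraic set $X\subseteq\RR^M$, some $D'$ works for all $a\in X$. By Noetherian induction we may assume that $X$ is nonempty and irreducible, and that the claim holds for its proper algebraic subsets.

Let $A$ be the ring of polynomial functions on $X$, which is a Noetherian domain. Let $T$ be the quotient of $A[x_1,\dots,x_n]$ by the listed generators, with their coefficients regarded as elements of $A$. By generic freeness \cite[Theorem 14.4]{Eis}, there is a nonzero $f\in A$ such that every graded piece of $T[f^{-1}]$ is free over $A[f^{-1}]$. Specializing the piece of degree $k$ at $a$ gives $\cP_k/J(a)_k$. So on $X'=X\cap\{f\ne0\}$, the number $h=\dim J(a)_k$ depends only on $k$.

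Fix $k$ and an orthonormal basis of $\cP_k$. Let $\Lambda(a)$ be the matrix whose columns are the products of generators and monomials that have total degree $k$. Its entries are polynomials in $a$, and its range is $J(a)_k$. For $a\in X'$, the matrix $S=\Lambda\Lambda^T$ is positive semidefinite of rank $h$. Therefore
$$\det(z+S)=z^{\dim\cP_k-h}\chi(z),\qquad\chi(0)>0,$$
where the coefficients of $\chi$ are polynomials in $a$. The orthogonal projection onto $\ker S=J(a)_k^\perp$ is $\chi(-S)/\chi(0)$. Hence $Z_k^{J(a)}$ is a rational function of $a$ whose denominator has no zero on $X'$.

It follows that, on $X'$, each admissibility equation is equivalent to the vanishing of finitely many polynomials in $a$. By the Hilbert basis theorem, finitely many of these equations imply all the others. This gives a value of $D'$ that works on $X'$. The induction hypothesis gives one that works on $X\cap\{f=0\}$, and we take the larger.
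\end{proof}

\subsection{Proof of the Finiteness Theorem}

We need Seidenberg's uniform version of the ascending chain condition. The appendix contains a short proof of the case we use.

\begin{lemma}[\cite{Sei}]\label{lem:chain}
Given $n$ and integers $D_1<D_2<\cdots$, there is $N$ with the following property. If $J^{(1)}\subseteq\dots\subseteq J^{(N)}$ are ideals and each $J^{(i)}$ is generated in degrees at most $D_i$, then $J^{(i)}=J^{(i+1)}$ for some $i<N$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $D_1=1$ and $D_{i+1}=D'(D_i,n)$, with $D'$ as in Lemma \ref{lem:test}. Let $N$ be given by Lemma \ref{lem:chain}, and put $K=D_N$. This number depends only on $n$.

Let $(Z_k)\in\cV_K$. For $i\le N$, let $J^{(i)}$ be the ideal generated by $Z_j-e_j$ for $1\le j\le D_i$. Choose $i<N$ with $J^{(i)}=J^{(i+1)}$, and call this ideal $J$. By \eqref{M2},
\begin{equation}\label{eq:perp}
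Z_k\perp J_k\quad\mbox{for all }k\le K.
\end{equation}
For $k\le D_{i+1}$ we also have $Z_k-e_k\in J$, so $Z_k=Z_k^J$ by \eqref{eq:projection}. Then \eqref{M1} says that $J$ is admissible up to order $D_{i+1}$. But $J$ is generated in degrees at most $D_i$. By Lemma \ref{lem:test}, $J$ is admissible.

Lemma \ref{lem:admissible} and \eqref{eq:perp} now show that $(Z_k^J)$ is an element of $\cV_\infty$ that extends $(Z_k)$. Any other extension in $\cV_\infty$ is orthogonal to $J$ in every degree, again by \eqref{M2}. So it coincides with $(Z_k^J)$. Thus truncation is a bijection from $\cV_\infty$ onto $\cV_K$.

By Lemma \ref{lem:necessary} and Theorem \ref{thm:positivity}, the map $\lambda\mapsto(Z_k[\lambda])_{k\le K}$ is therefore a bijection from $\cC$ onto $\cV_K$. By Lemma \ref{lem:compact} it is continuous and $\cC$ is compact, so it is a homeomorphism. Finally, if $\lambda$ corresponds to $(Z_k)$, then
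$$\Sigma_\lambda\subseteq\{x:Z_k(x)=e_k(x)\mbox{ for }k\le K\}\subseteq V(J)=\Sigma_\lambda.$$
This proves \eqref{eq:support}.
\end{proof}

\begin{remark}
The proof also characterizes the supports. A subset of $\RR^n$ is the support of a uniform cone if and only if it equals $V(J)$ for an ideal $J$ that is generated in degrees at most $K(n)$ and is admissible up to order $D'(K(n),n)$. For a given ideal, this is a finite computation in linear algebra.
\end{remark}

From now on $K=K(n)$.

\begin{proof}[Proof of Corollary \ref{cor:finite}]
A real algebraic set has finitely many connected components, so (1) follows from Theorem \ref{thm:main}.

For (2), consider the algebraic set
$$W=\{(Z,x)\in\cV_K\times\Ss^{n-1}:Z_k(x)=e_k(x)\mbox{ for }k\le K\}.$$
By \eqref{eq:support}, its fibers over $\cV_K$ are the sets $\Sigma_\lambda\cap\Ss^{n-1}$. Hardt's triviality theorem \cite[Theorem 9.3.2]{BCR} partitions $\cV_K$ into finitely many semialgebraic sets, over each of which the pair $(\cV_K\times\Ss^{n-1},W)$ is topologically a product. Two fibers over the same piece thus differ by a homeomorphism of $\Ss^{n-1}$. Extend it radially, and take one cone from each piece, for each $m$.

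For (3), let $x\in\Sigma_\mu$. Since $\Theta_\mu(x,\cdot)\equiv1$, the hypothesis says that $\Theta_\lambda(x,r)=1+o(r^{-K})$. By \eqref{eq:conical}, $Z_k[\lambda](x)=e_k(x)$ for $k\le K$. So $\Sigma_\mu\subseteq\Sigma_\lambda$ by \eqref{eq:support}, and $\mu=\lambda$ by Lemma \ref{lem:nested}.
\end{proof}

\subsection{H\"older Stability}

We recall the \L ojasiewicz inequality \cite[Corollary 2.6.7]{BCR}. If $f$ and $g$ are continuous semialgebraic functions on a compact semialgebraic set, and $g$ vanishes wherever $f$ does, then $|g|\le C|f|^b$ for some $b>0$.

\begin{lemma}\label{lem:stability}
There are $b>0$ and $C$, depending only on $m$ and $n$, with the following property. Let $0<\tau\le1$. Suppose that $Z_0=1$ and $Z_k\in\cP_k$, $1\le k\le K$, satisfy \eqref{M1} and \eqref{M2} up to errors of norm at most $\tau$. Then there is $\lambda\in\cC$ such that
\begin{enumerate}[(1)]
\item $\|Z_k-Z_k[\lambda]\|\le C\tau^b$ for $k\le K$;
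\item $\dist(y,\Sigma_\lambda)\le C\tau^b$ for each $y\in B(0,4)$ with $\max_{k\le K}|Z_k(y)-e_k(y)|\le\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $j=k$ of \eqref{M2} gives $\|Z_k\|\le\|e_k\|+1$. On this compact set of sequences, apply the \L ojasiewicz inequality with $f$ the size of the errors and $g$ the distance to $\cV_K$. Together with Theorem \ref{thm:main}, this gives (1).

Now identify $\cC$ with $\cV_K$. The function $(\lambda,y)\mapsto\dist(y,\Sigma_\lambda)$ on $\cV_K\times B(0,4)$ is semialgebraic by \eqref{eq:support}, and continuous by Lemma \ref{lem:compact}. It vanishes wherever $\max_k|Z_k[\lambda](y)-e_k(y)|$ does. A second application of the inequality, combined with (1), gives (2) after decreasing $b$.
\end{proof}

\section{Nonflat Points of H\"older Asymptotically Optimally Doubling Measures}

In this section we prove Theorem \ref{thm:holder}. In Section 5.1 we show that the moments of the blow-ups are almost independent of the scale, except near a sparse set of scales. In Section 5.2 we deduce that they almost solve the moment equations, and apply Lemma \ref{lem:stability}. Until the final proof, we assume that $0<\alpha\le1$ and that
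\begin{equation}\label{eq:hyp}
\begin{array}{l}
\nu\mbox{ is a Radon measure on $\RR^n$ with }0\in\Sigma_\nu,\\[4pt]
\displaystyle\left|\frac{\nu(B(y,r))}{\omega_mr^m}-1\right|\le r^\alpha\quad\mbox{for }y\in\Sigma_\nu\cap B(0,2)\mbox{ and all }r>0.
\end{array}
\end{equation}
Constants depend only on $\alpha$, $m$ and $n$. For real $t\ge0$ we write
$$\nu_t=\nu_{0,2^{-t}},\qquad\Sigma_t=\supp\nu_t=2^t\Sigma_\nu,\qquad u_k(t)=Z_k[\nu_t].$$
By \eqref{eq:hyp}, $\|u_k(t)\|\le C$ for $k\le K$.

\subsection{Control of the Moments}

The first estimate below is a higher order form of the approximate quadratic equation used in \cite{DKT}, \cite{PTT} and \cite{Lew}. The second compares the moments at two scales.

\begin{lemma}\label{lem:twoscale}
Let $0\le k\le K$ and $0\le t\le t'$, and put $\delta=2^{t-t'}$. Then
\begin{align}
\Big|\sum_{i\le k}\delta^i\big(u_i(t)-e_i\big)(y)\Big|&\le C\big(2^{-\alpha t}+|\delta y|^{k+1}\big)\quad\mbox{for }y\in\Sigma_{t'},\label{eq:pointwise}\\
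\Big|\sum_{i\le k}\delta^i\big(\ip{u_i(t)}{u_i(t')}-c_i\big)\Big|&\le C\big(2^{-\alpha t}+\delta^{k+1}\big).\label{eq:twoscale}
\end{align}
\end{lemma}

\begin{proof}
The point $w=\delta y$ lies in $\Sigma_t$. If $|w|\ge1$, then \eqref{eq:pointwise} holds because the moments are bounded. Suppose $|w|\le1$. By \eqref{eq:Theta} and \eqref{eq:hyp}, $|\Theta_{\nu_t}(w,1)-1|\le C2^{-\alpha t}$. So \eqref{eq:generating} gives
$$\Big|\int e^{w\cdot z}d\gamma_{\nu_t}(z)-e^{|w|^2/2}\Big|\le C2^{-\alpha t}.$$
Replacing both terms by their Taylor polynomials of degree $k$ in $w$ costs $C|w|^{k+1}$. This proves \eqref{eq:pointwise}.

Now integrate \eqref{eq:pointwise} against $\gamma_{\nu_{t'}}$. By \eqref{eq:pairing}, the integral of $u_i(t)$ is $\ip{u_i(t)}{u_i(t')}$. The function $e_i$ is radial, so \eqref{eq:hyp} at $y=0$ shows that its integral is $c_i+O(2^{-\alpha t'})$. This proves \eqref{eq:twoscale}.
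\end{proof}

Estimate \eqref{eq:twoscale} will tell us that increments of $u_k$ at distant scales are almost orthogonal. In a finite-dimensional space, few of them can then be large. A qualitative argument of this kind appears in \cite[Lemma 3.1]{Pig}. We need the following quantitative form, which is proved in the appendix.

\begin{lemma}\label{lem:vectors}
Let $I\subset\ZZ$ be finite and nonempty. Let $(v_j)_{j\in I}$ be vectors in a Euclidean space of dimension $d\ge1$, with $|\ip{v_j}{v_{j'}}|\le A2^{-b|j-j'|}$ for all $j,j'\in I$. Then there is a nonempty set $E\subseteq I$ with at most $d$ elements such that
$$\|v_j\|\le C(d)\sqrt A\;2^{-2^{-d}b\dist(j,E)}\quad\mbox{for }j\in I.$$
\end{lemma}

Call a set $E$ of nonnegative integers \emph{$k$-sparse} if $0\in E$ and, for all $1\le s\le N$, the set $E\cap[0,N]$ can be covered by $C(1+\log(N/s))^k$ intervals of length $s$.

\begin{lemma}\label{lem:sparse}
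For each $0\le k\le K$ there are an exponent $\beta_k=\beta_k(\alpha,m,n)\in(0,\alpha]$ and a $k$-sparse set $E_k$ such that, for all $i\le k$ and all integers $j\ge0$,
\begin{equation}\label{eq:induction}
\sup_{t,t'\in[j,j+1]}\|u_i(t)-u_i(t')\|+\big|\,\|u_i(j)\|^2-c_i\big|\le C2^{-\beta_k\dist(j,E_k)}.
\end{equation}
\end{lemma}

\begin{proof}
Since $u_0(t)=1+O(2^{-\alpha t})$, we may take $E_0=\{0\}$ and $\beta_0=\alpha$. Let $k\ge1$, assume the lemma for $k-1$, and put $\varepsilon=\beta_{k-1}/(k+2)$.

Consider the dyadic intervals $Q=[a2^l,(a+1)2^l]$, with integers $a,l\ge0$, for which either $l=0$ or $2^l\le\varepsilon\dist(Q,E_{k-1})$. We call the maximal ones \emph{blocks}. Since $0\in E_{k-1}$, the blocks tile $[0,\infty)$. By maximality, a block of length $\ell$ lies within distance $M\ell$ of a point of $E_{k-1}$, where $M=2+2/\varepsilon$.

Let $Q$ be a block of length $\ell\ge2$. Let $t\le t'$ be points of $Q$, so that $\delta=2^{t-t'}\ge2^{-\ell}$. We have $\dist(Q,E_{k-1})\ge\ell/\varepsilon$, and in particular $t\ge\ell/\varepsilon$. So for $i<k$ the induction hypothesis gives
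$$2^{-\alpha t}+\big|\ip{u_i(t)}{u_i(t')}-c_i\big|\le C\ell\,2^{-(k+2)\ell}\le C\delta^{k+1}.$$
Insert this in \eqref{eq:twoscale} and divide by $\delta^k$. We get
\begin{equation}\label{eq:block}
\big|\ip{u_k(t)}{u_k(t')}-c_k\big|\le C2^{-|t-t'|}\quad\mbox{for }t,t'\in Q.
\end{equation}
For each integer $j$ with $[j,j+1]\subseteq Q$, let $v_j$ be a vector of largest norm among the differences $u_k(t)-u_k(t')$ with $t,t'\in[j,j+1]$. When we expand $\ip{v_j}{v_{j'}}$ using \eqref{eq:block}, the constants $c_k$ cancel. Hence $|\ip{v_j}{v_{j'}}|\le C2^{-|j-j'|}$. Lemma \ref{lem:vectors} gives a set $E_Q\subset Q$ of at most $\dim\cP_k$ integers such that
\begin{equation}\label{eq:vj}
\|v_j\|\le C2^{-c\dist(j,E_Q)},\qquad c=2^{-\dim\cP_k}.
\end{equation}

Let $E_k$ consist of $E_{k-1}$, the endpoints of all blocks, and all the sets $E_Q$. Put $\beta_k=\min(\beta_{k-1},c/2)$. For $i<k$, \eqref{eq:induction} is inherited from the previous step. For $i=k$, let $d=\dist(j,E_k)$. We may assume $d\ge2$, since the moments are bounded. Then $[j,j+d]$ lies in a single block, and \eqref{eq:vj} bounds the first term of \eqref{eq:induction}. Summing \eqref{eq:vj} gives $\|u_k(j)-u_k(j+d/2)\|\le C2^{-cd/2}$. With \eqref{eq:block} for $t=j$ and $t'=j+d/2$, this bounds the second term.

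It remains to check that $E_k$ is $k$-sparse. Let $1\le s\le N$. A block that meets $[0,N]$ has length $\ell\le N$, and lies within $M\ell$ of a point of $E_{k-1}\cap[0,(M+1)N]$. Since $E_{k-1}$ is $(k-1)$-sparse, the blocks of this kind with $\ell\le s$ are together covered by $C(1+\log(N/s))^{k-1}$ intervals of length $s$. For the same reason, for each dyadic $\ell\in(s,N]$ there are at most $C(1+\log(N/s))^{k-1}$ such blocks of length $\ell$. Each of them adds at most $2+\dim\cP_k$ points to $E_{k-1}$. There are at most $1+\log_2(N/s)$ of these values of $\ell$, and the claim follows.
\end{proof}

\subsection{Approximation by a Uniform Cone}

Let $E=E_K$. We first show that, at a scale far from $E$, the support lies close to a uniform cone.

\begin{lemma}\label{lem:onesided}
There are $\beta>0$ and $d_0$, depending only on $\alpha$, $m$ and $n$, with the following property. If $j\ge0$ is an integer and $d=\dist(j,E)\ge d_0$, then there is $\lambda\in\cC$ such that
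\begin{align}
\big|Z_k[\lambda](y)-e_k(y)\big|&\le C2^{-\beta d}(1+|y|)^{K+1}&&\mbox{for }y\in\Sigma_j,\ k\le K,\label{eq:onesided1}\\
\dist(y,\Sigma_\lambda)&\le C2^{-\beta d}&&\mbox{for }y\in\Sigma_j\cap B(0,4).\label{eq:onesided2}
\end{align}
\end{lemma}

\begin{proof}
Put $\tau=2^{-\beta_Kd/3}$ and $g_k=u_k(j)-e_k$. Since $0\in E$, we have $j\ge d$. By Lemma \ref{lem:sparse},
\begin{equation}\label{eq:constant}
2^{-\alpha t}+\|u_k(t)-u_k(j)\|\le C\tau\quad\mbox{for }|t-j|\le d/2,\ k\le K.
\end{equation}
Let $\tau\le\delta\le1$. Apply \eqref{eq:pointwise} with $t'=j$ and $t=j-\log_2(1/\delta)$, and use \eqref{eq:constant}. This gives
$$\Big|\sum_{i\le k}\delta^ig_i(y)\Big|\le C(\tau+\delta^{k+1})(1+|y|)^{K+1}\quad\mbox{for }y\in\Sigma_j.$$
We claim that
\begin{equation}\label{eq:gk}
|g_k(y)|\le C\tau^{1/(k+1)!}(1+|y|)^{K+1}\quad\mbox{for }y\in\Sigma_j,\ k\le K.
\end{equation}
This is clear for $k=0$. Suppose it holds for all smaller indices, and choose $\delta=\tau^{1/(k+1)!}$. Then $\tau$ and the terms with $i<k$ are bounded by $C\delta^{k+1}(1+|y|)^{K+1}$. Dividing by $\delta^k$ proves the claim.

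Put $\tau'=\tau^{1/(K+1)!}$. For $1\le i\le k\le K$ and $p\in\cP_{k-i}$, \eqref{eq:pairing} and \eqref{eq:gk} give
$$\big|\ip{g_i(\partial)u_k(j)}p\big|=\Big|\int g_i\,p\,d\gamma_{\nu_j}\Big|\le C\tau'\|p\|.$$
So the $u_k(j)$ satisfy \eqref{M2} up to an error $C\tau'$. Next, for $k\le K-2$, formula \eqref{eq:derivative} gives
$$u_k(j)-u_k(j+1)=\log2\int_j^{j+1}\big(\Delta u_{k+2}(t)-(m+k)u_k(t)\big)\,dt.$$
By \eqref{eq:constant}, the $u_k(j)$ therefore satisfy \eqref{M1} up to an error $C\tau$. This remains true when $u_0(j)$ is replaced by $1$.

If $d_0$ is large, all these errors are less than $1$, and Lemma \ref{lem:stability} provides $\lambda$. Its two conclusions, together with \eqref{eq:gk}, give \eqref{eq:onesided1} and \eqref{eq:onesided2}.
\end{proof}

For the opposite inclusion we must show that $\Sigma_j$ has no large holes. In \cite{DKT}, \cite{PTT} and \cite{Lew} this is done by a topological argument. Here the model may be very singular, so we compare masses instead.

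\begin{lemma}\label{lem:holes}
There are $j_1$ and $M_1$, depending only on $\alpha$, $m$ and $n$, with the following property. Let $j\ge j_1$, $\lambda\in\cC$ and $\tau>0$. If $\dist(y,\Sigma_\lambda)\le\tau$ for all $y\in\Sigma_j\cap B(0,4)$, then $\dist(z,\Sigma_j)\le M_1\tau$ for all $z\in\Sigma_\lambda\cap B(0,1)$.
\end{lemma}

\begin{proof}
Suppose not. Then for each $i$ there are a measure $\nu^i$ satisfying \eqref{eq:hyp}, an integer $j_i\ge i$, a cone $\lambda^i$ and a number $\tau_i$ as in the hypothesis, and a point $z_i\in\Sigma_{\lambda^i}\cap B(0,1)$ such that
$$h_i:=\dist(z_i,\supp\nu^i_{j_i})>i\tau_i.$$
Let $y_i\in\supp\nu^i_{j_i}$ be a nearest point to $z_i$. Since this support contains $0$, we have $h_i\le1$ and $B(y_i,2h_i)\subseteq B(0,4)$.

Rescale both $\nu^i_{j_i}$ and $\lambda^i$ about $y_i$ by the factor $h_i$. By \eqref{eq:hyp} and Lemma \ref{lem:compact}, along a subsequence they converge to $m$-uniform measures $\nu'$ and $\lambda'$, and $(z_i-y_i)/h_i$ converges to a unit vector $z$. Then $0\in\Sigma_{\nu'}$, $z\in\Sigma_{\lambda'}$ and $\dist(z,\Sigma_{\nu'})=1$. Since $\tau_i/h_i\to0$, the part of $\Sigma_{\nu'}$ in the open ball $U=\{|y|<2\}$ is contained in $\Sigma_{\lambda'}$. By Lemma \ref{lem:nested}, $\nu'=\lambda'$ on $U$. This is impossible, because $z\in U$ belongs to only one of the two supports.
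\end{proof}

Since $j\ge\dist(j,E)$ and $\theta\le1$, Lemmas \ref{lem:onesided} and \ref{lem:holes} together give the following.

\begin{theorem}\label{thm:normalized}
Assume \eqref{eq:hyp}. There are $\beta=\beta(\alpha,m,n)>0$ and a $K$-sparse set $E$ such that
$$\theta_{\Sigma_\nu}(0,2^{-j})\le C2^{-\beta\dist(j,E)}\quad\mbox{for all integers }j\ge0.$$
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:holder}]
Let $\mu_0$ be as in Lemma \ref{lem:PTT}, and put $\alpha'=\alpha/(1+\alpha)$. Choose $r_0=2^{-j_0}\le1/8$ so small that
$$\left|\frac{\mu_0(B(y,r))}{\omega_mr^m}-1\right|\le(r/r_0)^{\alpha'}\quad\mbox{for }y\in\Sigma\mbox{ with }\dist(y,F)\le1,\ 0<r\le1.$$
Given $x\in F$, let $\nu$ be the restriction of $(\mu_0)_{x,r_0}$ to $B(0,3)$. Then $\nu$ satisfies \eqref{eq:hyp} with exponent $\alpha'$. Indeed, the case $r\le1$ and the upper bound for $r\le6$ follow from the choice of $r_0$. The upper bound for $r\ge6$ holds because $B(y,6)$ carries all of $\nu$. The lower bound for $r\ge1$ is trivial. Further,
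$$\theta_\Sigma(x,2^{-j_0-j})\le\theta_{\Sigma_\nu}(0,2^{-j})\quad\mbox{for }j\ge0.$$

Let $1\le s\le N$. By Theorem \ref{thm:normalized}, if $0\le j\le N$ and $\theta_{\Sigma_\nu}(0,2^{-j})>2^{-s}$, then $j$ lies within $Cs$ of $E\cap[0,CN]$. Since $E$ is $K$-sparse, there are at most $Cs(1+\log(N/s))^K$ such integers. This proves \eqref{eq:count}.

Finally, since $E$ is sparse, there are integers $j_i$ with $\dist(j_i,E)\to\infty$. Let $\lambda_i$ be the cones given by Lemma \ref{lem:onesided}. By Lemma \ref{lem:compact} we may assume that $\lambda_i\to\lambda\in\cC$, and that $\nu_{j_i}$ converges to an $m$-uniform measure $\nu'$. By \eqref{eq:onesided1} and \eqref{eq:support}, $\Sigma_{\nu'}\subseteq\Sigma_\lambda$. Hence $\nu'=\lambda$ by Lemma \ref{lem:nested}. So $\lambda$ is a tangent measure of $\mu_0$ at $x$. Since $\mu=f\mu_0$ with $f$ positive and continuous, it is also a tangent measure of $\mu$ at $x$.
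\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:chain}]
Fix a monomial order, and suppose that $J^{(1)}\subsetneq\dots\subsetneq J^{(N)}$ is a strictly increasing chain as in the statement. For each $i\ge2$, the set $J^{(i)}\setminus J^{(i-1)}$ contains a homogeneous polynomial of degree at most $D_i$. Among these, choose $g_i$ with the smallest leading monomial $x^{a_i}$.

If $2\le j<i$, then $x^{a_j}$ does not divide $x^{a_i}$. Otherwise we could subtract from $g_i$ a multiple of $g_j\in J^{(i-1)}$ and lower its leading monomial.

Now consider all finite sequences of multi-indices $(a_2,a_3,\dots)$ with $|a_i|\le D_i$ in which no $x^{a_j}$ divides a later $x^{a_i}$. They form a finitely branching tree, which has no infinite branch by Dickson's lemma. By K\"onig's lemma the tree is finite. Its height bounds $N$ in terms of $n$ and the sequence $(D_i)$.
\end{proof}

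\begin{proof}[Proof of Lemma \ref{lem:vectors}]
We argue by induction on $d$, and we may assume that $A=1$. Choose $p\in I$ for which $\|v_p\|$ is largest. If $v_p=0$ there is nothing to prove. Otherwise write $v_j=a_jv_p/\|v_p\|+v_j'$ with $v_j'\perp v_p$. Since $|a_j|\le\|v_p\|$,
$$a_j^2\le|a_j|\,\|v_p\|=|\ip{v_j}{v_p}|\le2^{-b|j-p|}.$$
If $d=1$, then $v_j'=0$ and we take $E=\{p\}$. If $d>1$, the vectors $v_j'$ lie in a space of dimension $d-1$, and
$$|\ip{v_j'}{v_{j'}'}|\le2^{-b|j-j'|}+2^{-b(|j-p|+|j'-p|)/2}\le2\cdot2^{-b|j-j'|/2}.$$
Apply the induction hypothesis to them, with $b/2$ in place of $b$, and add $p$ to the resulting set.
\end{proof}

\end{document}
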